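\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\RiskOpt}{\mathrm{RiskOpt}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1$^o$.}}

\title{Aggregating estimates at a sublogarithmic price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider recovery, from indirect observations in Gaussian noise, of a signal which belongs to one of $N$ convex compact sets. Juditsky and Nemirovski showed that nearly minimax estimates on the individual sets can be efficiently aggregated into a nearly minimax estimate on their union, provided the sample is enlarged by a factor of order $\ln N$. We give a polynomial time routine for which a factor of order $\ln^{2/3}N$ suffices, whatever the sets, the sensing matrices and the seminorm measuring the error. For $m$-dimensional observations, the factor $\sqrt{\ln N\ln m}\,(\ln\ln N)^{3/2}$ suffices as well. We also prove that the factor cannot be made constant: every procedure which accesses the sets through polynomially many projections needs a factor of order $\sqrt{\ln N}$, already for $m=O(\ln N)$. Thus $\sqrt{\ln N}$ is the right price, up to $(\ln\ln N)^2$, in dimensions polylogarithmic in $N$.
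\end{abstract}

\section{Introduction}
This paper is about the number of observations one has to pay for selecting, in polynomial time, a good estimate from a given list. The setting is that of Juditsky and Nemirovski \cite{JN}.

\begin{quotation}
\noindent{\bf Problem I.} The data are $N\geq2$ nonempty convex compact sets $X_i\subset\bR^n$, matrices $A_i\in\bR^{m\times n}$, a noise level $\sigma>0$, a seminorm $\|\cdot\|$ on $\bR^n$, and a tolerance $\epsilon\in(0,1/4]$. Nature chooses a model $i\leq N$ and a signal $x\in X_i$, and we see independent observations
\begin{equation}\label{obs}
\omega_k=A_ix+\sigma\xi_k,\qquad \xi_k\sim\cN(0,I_m).
\end{equation}
For an estimate $\widehat x$ based on $M$ observations, $\Risk^{\{i\}}_{\epsilon,M}[\widehat x]$ is the smallest $\rho$ such that $\Prob\{\|\widehat x-x\|>\rho\}\leq\epsilon$ for all $x\in X_i$ under model $i$. We put
\[
\Risk_{\epsilon,M}[\widehat x]=\max_i\Risk^{\{i\}}_{\epsilon,M}[\widehat x],\qquad
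\RiskOpt_{\epsilon,M}=\inf_{\widehat x}\Risk_{\epsilon,M}[\widehat x].
\]
Each model comes with a preliminary estimate $\widetilde x_i$, computed from a pilot sample of size $\oK$, and with a bound $\mr_i\geq\Risk^{\{i\}}_{\epsilon,\oK}[\widetilde x_i]$. Using $K$ further observations, we want to select one of these estimates so that the resulting risk is comparable with $\RiskOpt_{\epsilon,\oK}$. How large should $K/\oK$ be?
\end{quotation}

With unlimited computation no further observations are needed, since one can apply a minimax estimate to the pilot sample. The ratio $K/\oK$ is therefore a price of computational efficiency.

Selection by pairwise comparisons is the common principle of Lepski's method \cite{Lepski}, of Birg\'e's $T$-estimators \cite{Birge06}, and of Goldenshluger's aggregation scheme \cite{Gold}. In \cite{JN} the comparisons are carried out by the tests of convex hypotheses from \cite{GJN}, which makes the selection efficient for arbitrary convex sets. The main result of that paper \cite[Theorem 1 and Corollary 1]{JN}, stated for Problem I, is as follows. If each $\mr_i$ is within a factor $\vartheta$ of the minimax risk in the $i$th model, then the aggregated estimate satisfies
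\begin{equation}\label{old}
\Risk_{2\epsilon,\oK+K}[\widehat x]\leq O(1)\vartheta\,\RiskOpt_{\epsilon,\oK}
\qquad\text{whenever}\qquad
K\geq O(1)\frac{\ln(N/\epsilon)}{\ln(1/\epsilon)}\,\oK.
\end{equation}
The logarithm comes from a union bound over the competitors of the true model. It also appears in the multiple tests of \cite{GJN} and in estimation of functionals on unions of convex sets \cite{JNunion}. We know of no earlier reduction of this factor for general convex sets, and of no computational lower bound on it. Recent work on hypothesis selection (see \cite{BKM,KST} and references therein) deals with a different question: there the candidates are single distributions, and the sample size is optimized for the worst family of candidates, where $\ln N$ is necessary. In (\ref{old}) the benchmark is the best estimate for the family at hand.

\paragraph{The underlying idea} is to replace pairwise comparisons with tests against the whole weighted population of competitors. We keep a weight and a representative point for every model. Suppose that much of the weight sits on pairs of models whose preliminary estimates are far apart. The mere existence of a good estimate then forces the representatives to be distinguishable from their barycenter. By a second moment computation, this can happen in two ways: many representatives are at squared distance more than $L$ from the barycenter, or many of them are strongly correlated with a noticeable part of the population. Here $L$ is a parameter.

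In both cases we get linear tests which decrease the total weight of the far pairs. Tests of the first kind are cheap, and all of them together need $O(\ln N/L)$ fresh samples of size $\oK$. Tests of the second kind are too many to be run on fresh data, so we reuse the data and repair the resulting overfitting with a cascade of holdout samples. The cascade has $O(L)$ levels, each consuming $O(L)$ samples of size $\oK$. Balancing $\ln N/L$ against $L^2$ gives $\ln^{2/3}N$. In dimension $m$, about $\ln m$ levels are enough, and the balance moves to $\sqrt{\ln N\ln m}$.

Several ingredients are borrowed. The preliminary localization of the signal is taken from \cite{JN}. The second moment method is classical in Gaussian testing \cite{IS,ABDL}. We use multiplicative weights \cite{AHK} and online gradient descent \cite{Zink}; adaptive data analysis and multiplicative weights have been applied to hypothesis selection in \cite{BKM} and \cite{KST}, respectively. Consulting a holdout only when overfitting is detected is the idea of \cite{Dwork} (see also \cite{HR}), and bounding selection bias by the information in a transcript is that of \cite{RZ}. The cascade and its use for aggregation are, as far as we know, new.

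\paragraph{What is ahead.} Let
\begin{equation}\label{kappa}
\varkappa=\min\left\{\frac{\ln(N/\epsilon)}{\ln(1/\epsilon)},\ \ \ln^{2/3}N,\ \ \sqrt{\ln N\,\ln(m/\epsilon)}\,\big[\ln\ln(8N)\big]^{3/2}\right\}.
\end{equation}
Our results may be summarized as follows.
\begin{itemize}
\item The risk bound in (\ref{old}) is attained in polynomial time as soon as $K\geq O(1)\varkappa\oK$ (Theorem \ref{thm:main} and Corollary \ref{cor}). More generally, our routine matches any prescribed profile of model-wise risks that some $\oK$-observation estimate attains.
\item A procedure which makes at most $Q$ projections onto the sets $X_i$ cannot guarantee this risk bound, with any factor in place of $O(1)\vartheta$, unless its sample size is at least of order
\[
\frac{\ln N}{\sqrt{\ln(NQ)\ln(1/\epsilon)}}\,\oK
\]
(Theorem \ref{thm:lower}). In particular, a constant price is impossible in polynomial time.
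\end{itemize}
For fixed $\epsilon$, the two bounds show that the optimal price is $(\ln N)^{1/2+o(1)}$ whenever $m/\ln N\to\infty$ and $\ln m=(\ln N)^{o(1)}$. Without a restriction on $m$, we only locate the optimal exponent between $1/2$ and $2/3$. We treat Gaussian observations only, whereas \cite{JN} also covers Poisson and discrete ones. Our constants and the degree of the polynomial are large, so the improvement is an asymptotic one.

Section \ref{sec:prelim} describes the holdout cascade, Section \ref{sec:agg} the aggregation routine, and Section \ref{sec:lower} the lower bound. All proofs are collected in the appendix.

\section{Preliminaries: reusing Gaussian observations}\label{sec:prelim}
\subsection{Splitting an observation}\label{sec:split}
An {\sl observation of precision $p$} of a vector $\mu\in\bR^m$ is a random vector $y\sim\cN(\mu,p^{-1}I_m)$. If $p=\sum_sp_s$, then $y$ can be converted into independent observations of precisions $p_s$. To this end, draw independent $\zeta_s\sim\cN(0,p_s^{-1}I_m)$ and take the vectors $y+\zeta_s-\sum_{s'}(p_{s'}/p)\zeta_{s'}$. Hence it suffices to keep track of the total precision a procedure consumes.

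\subsection{A cascade of holdouts}\label{sec:cascade}
The cascade answers a long sequence of adaptively chosen linear queries about $\mu$. Its parameters are reals $b,\Gamma,T\geq1$ and $\varepsilon\in(0,1)$. We put
\begin{equation}\label{dtheta}
d=\big\lceil\log_2\big(6T\min[m,e^b]/\varepsilon\big)\big\rceil,\qquad\theta=b+2d+2,\qquad\gamma=\frac1{20\Gamma},\qquad a_k=4^{-k}e^{\theta},
\end{equation}
and fix a stepsize $\eta\in(0,e^{-\theta}]$ such that $T/\eta$ is an integer. Let $f(s)=\ln(1+e^s)$.

The cascade holds independent observations $y_0,\dots,y_d$ of $\mu$, each of precision $20\Gamma$, and corrections $v_1,\dots,v_d\in\bR^m$, initially zero. We write
\[
u_k=y_0+v_1+\dots+v_k,\qquad u=u_d.
\]
There are $T/\eta$ rounds. In each round the cascade receives a {\sl query}, which is a probability vector $q\in\bR^N$ along with vectors $g_1,\dots,g_N\in\bR^m$ such that $\|g_j\|_2^2\leq\Gamma$. It then does the following, with all $u_k$ taken as of the beginning of the round.
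\begin{enumerate}
\item For every $j$ with $q_j>0$, it returns the answer
\[
\widehat g_j=g_j^Tu+(\eta q_je^b)^{-1/2}\zeta_j,
\]
where $\zeta_j\sim\cN(0,1)$ are fresh and independent.
\item For every level $k=1,\dots,d$, independently, it draws $j\sim q$ and sets $g=\pm g_j$ with a uniformly random sign. With probability
\[
\eta\,a_k\,f'\big(g^T(y_k-u_k)-\theta\big)
\]
it makes a {\sl correction} $v_k\leftarrow v_k+\gamma g$.
\end{enumerate}
Thus level $k$ intervenes mainly when the output of the previous levels disagrees with $y_k$. The point is that the expected number of interventions, and with it the information released about $y_k$, obeys a bound which decays geometrically in $k$. Below, the superscript $t$ refers to round $t$, and $[s]_+=\max[s,0]$.

\begin{proposition}\label{prop:cascade}
Assume that every query is a function of the earlier answers and of a random element which is independent of $y_0,\dots,y_d$ and of the internal randomness of the cascade. Then, with probability at least $1-\varepsilon$,
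\begin{equation}\label{cascade}
\eta\sum_t\sum_jq_j^t\Big[\big|(g_j^t)^T(u^t-\mu)\big|-\theta\Big]_+\leq e^{-b}
\qquad\text{and}\qquad
\max_t\|u^t-\mu\|_2\leq 3Tm/\varepsilon.
\end{equation}
\end{proposition}

\section{Adaptive estimation by sequential testing}\label{sec:agg}
\subsection{Problem setting}
We are in the situation of Problem I. In addition, we are given a {\sl risk profile}, that is, positive reals $\varrho_1,\dots,\varrho_N$. The benchmark is
\begin{equation}\label{lambdastar}
\lambda_*=\inf\left\{\lambda\geq0:\ \text{some estimate $\bar x$ has }\Risk^{\{i\}}_{\epsilon,\oK}[\bar x]\leq\lambda\varrho_i\text{ for all }i\leq N\right\}.
\end{equation}
For $\varrho_i\equiv1$ this is $\RiskOpt_{\epsilon,\oK}$. The routine does not need to know $\lambda_*$.

\paragraph{Notational conventions.} The true model and signal are $i_*$ and $x_*$, and $\ell=\ln(1/\epsilon)$. Once the pilot sample is drawn, we put
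\[
x_i=\widetilde x_i(\omega_1,\dots,\omega_{\oK}),\qquad B_i=\{x\in X_i:\|x-x_i\|\leq\mr_i\},\qquad M_i=\tau A_iB_i,\qquad\tau=\sqrt{160\oK}/\sigma.
\]
With probability at least $1-\epsilon$ we have $x_*\in B_{i_*}$, and then $\mu:=\tau A_{i_*}x_*$ belongs to the convex compact set $M_{i_*}$. The average of the remaining $K$ observations, multiplied by $\tau$, is an observation of $\mu$ of precision $K/(160\oK)$.

For $\lambda\geq0$ let $s_i(\lambda)=\mr_i+\lambda\varrho_i$. We call an ordered pair $(i,j)$ {\sl $\lambda$-far} if
\[
\|x_i-x_j\|>2\big[s_i(\lambda)+s_j(\lambda)\big],
\]
and denote by $\cF_\lambda$ the set of such pairs.

When speaking of complexity, we count at unit cost an operation with reals (including $\exp$, $\ln$, and drawing a uniform or normal variable) and a Euclidean projection $\Proj_{M_i}$ onto $M_i$, which is a convex program. We do not count averaging the observations, computing the points $x_i$ and the distances between them, and checking which $B_i$ are empty. Risks of randomized estimates are taken with respect to their internal randomness as well.

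\subsection{Construction}
The construction depends on a parameter $L\geq\ell$. Let $\cB$ be the (possibly empty) set of numbers of the form $2^k\cdot16\ell$, $k=0,1,\dots$, which do not exceed $8L$.

\subsubsection{Test directions}\label{sec:dir}
Let a probability vector $q$ and points $\mu_i\in M_i$ be given. We write $q(S)=\sum_{j\in S}q_j$ and put
\[
\bar\mu=\sum_iq_i\mu_i,\qquad\delta_i=\mu_i-\bar\mu.
\]
An index $i$ is {\sl short} if $\|\delta_i\|_2^2\leq L$, and {\sl long} otherwise. We assign a direction $h_i\in\bR^m$ to every index.
\begin{itemize}
\item If $i$ is long, then $h_i=\delta_i/\|\delta_i\|_2^2$.
\item If $i$ is short, consider the sets $S_{ib}=\{j\text{ short}:|\delta_i^T\delta_j|\geq b/8\}$. If $q(S_{ib})\geq e^{-b}$ for some $b\in\cB$, we call the smallest such $b$ the {\sl order} of $i$ and put
\[
h_i=\sum_{j\in S_{ib}}c_{ij}\delta_j,\qquad c_{ij}=\frac8b\,\frac{q_j}{q(S_{ib})}\,\mathrm{sign}(\delta_i^T\delta_j).
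\]
\item For all other indices, $h_i=0$.
\end{itemize}
Indices of the first two kinds are called {\sl active}. For an index of order $b$,
\begin{equation}\label{cij}
\sum_j|c_{ij}|=8/b,\qquad|c_{ij}|\leq(8/b)\,e^bq_j.
\end{equation}
Every active $i$ has $h_i^T\delta_i\geq1$, and $\|h_i\|_2\leq\sqrt L$ for all $i$.

The next statement is the only place where the benchmark estimate enters.

\begin{proposition}\label{prop:active}
Let $\lambda>\lambda_*$, and let $q$ be the marginal of a symmetric probability distribution on $\cF_\lambda$. Then, for every choice of $\mu_i\in M_i$, the active indices have total $q$-mass at least $1/20$.
\end{proposition}

\subsubsection{Aggregation routine}
Put
\[
T=\lceil200\ln(N/\epsilon)\rceil,\qquad R=\sqrt m+\sqrt{2\ln(4/\epsilon)}.
\]
For $b\in\cB$, let $d_b$ and $\theta_b$ be given by (\ref{dtheta}) with $\varepsilon=\epsilon/b$, and let $\beta_b=2000\,\theta_b/b$. Let $\Xi$ be the smallest integer which majorizes $R$, $L$, $T$, $N/\epsilon$, and all the numbers $e^{\theta_b}$ and $3Tmb/\epsilon$, $b\in\cB$. We put $\eta=\Xi^{-14}$. For every $b\in\cB$ we set up a separate cascade with parameters $b$, $\Gamma=\beta_b^2L$, $T$, $\varepsilon=\epsilon/b$ and stepsize $\eta$.

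\paragraph{Initialization.} Take an observation $y$ of $\mu$ of precision 1. Discard, once and for all, the indices $i$ for which $M_i$ is empty or is at Euclidean distance more than $R$ from $y$. For the other indices put $w_i=1$ and $\mu_i=\Proj_{M_i}(y)$. Put $\lambda=0$.

\paragraph{Rounds $t=1,\dots,T/\eta$.}
\begin{enumerate}
\item If $\cF_\lambda=\emptyset$, stop. Otherwise compute
\[
W=\sum_{(i,j)\in\cF_\lambda}w_iw_j,\qquad q_i=W^{-1}\sum_{j:(i,j)\in\cF_\lambda}w_iw_j,
\]
and the directions $h_i$ of Section \ref{sec:dir}. If the active indices have $q$-mass less than $1/20$, raise $\lambda$ to the smallest value at which $\cF_\lambda$ changes, and repeat this step.
\item Form estimates $\widehat h_i$ of $h_i^T\mu$ as follows.
\begin{itemize}
\item Take a fresh observation $Y$ of $\mu$ of precision $2000\eta/L$. For long $i$, put $\widehat h_i=h_i^TY$.
\item For every $b\in\cB$, submit to the corresponding cascade the vector $q$ and the vectors $g_j$, where $g_j=\beta_b\delta_j$ for short $j$ and $g_j=0$ otherwise. For $i$ of order $b$, put $\widehat h_i=\beta_b^{-1}\sum_jc_{ij}\widehat g_j$.
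\item For inactive $i$, put $\widehat h_i=0$.
\end{itemize}
\item With $\bar h=\sum_jq_jh_j$, compute the losses
\[
z_i=\eta\Big[(h_i-\bar h)^T\mu_i-\widehat h_i+\sum\nolimits_jq_j\widehat h_j\Big]
\]
and update
\[
w_i\leftarrow w_i\exp\{-z_i-2z_i^2\},\qquad\mu_i\leftarrow\Proj_{M_i}\big(\mu_i-\eta^{3/4}(h_i-\bar h)\big).
\]
\end{enumerate}

\paragraph{Output.} If the routine stopped in step 1, all retained indices are declared admissible. Otherwise $i$ is admissible when $w_i>Ne^{-T/20}$. We output $\widehat x=x_{\widehat\imath}$, where $\widehat\imath$ minimizes $s_i(\lambda)$ over the admissible indices, $\lambda$ being the final value of the threshold. If there are no admissible indices, $\widehat x=x_1$.

All observations used above are independent. They are produced by the splitting of Section \ref{sec:split}, and their total precision is
\begin{equation}\label{P}
P=1+\frac{2000\,T}L+20L\sum_{b\in\cB}(d_b+1)\beta_b^2.
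\end{equation}

\subsection{Risk analysis}
\begin{proposition}\label{prop:routine}
Let $K\geq160P\oK$, and let the pilot sample be such that $x_*\in B_{i_*}$. Then the final threshold $\lambda$ does not exceed $\lambda_*$, and with probability at least $1-\epsilon$
\[
\|\widehat x-x_*\|\leq5\mr_{i_*}+4\lambda\varrho_{i_*}.
\]
\end{proposition}

Optimizing over $L$ gives our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\varkappa$ be given by (\ref{kappa}), and let $K\geq C\varkappa\oK$. Then the estimate built with $L=\max[\ell,\varkappa^{-1}\ln N]$ satisfies
\begin{equation}\label{main}
\Risk^{\{i\}}_{2\epsilon,\oK+K}[\widehat x]\leq5\mr_i+4\lambda_*\varrho_i\qquad\forall i\leq N.
\end{equation}
The number of projections and operations needed to compute it is bounded by a fixed polynomial in $N$, $m$ and $1/\epsilon$.
\end{theorem}

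\begin{corollary}\label{cor}
Assume that $\mr_i\leq\vartheta\,\RiskOpt_{\epsilon,\oK}$ for all $i$. This is so, for instance, when each $\mr_i$ is within a factor $\vartheta$ of the minimax risk in the $i$th model.

{\rm(i)} If $K\geq C\varkappa\oK$, then the estimate with $\varrho_i\equiv1$ satisfies
\[
\Risk_{2\epsilon,\oK+K}[\widehat x]\leq(4+5\vartheta)\,\RiskOpt_{\epsilon,\oK}.
\]

{\rm(ii)} If $0\in X_i$ for all $i$, then already for $K=\oK$ there is a polynomial time estimate with
\[
\Risk_{2\epsilon,2\oK}[\widehat x]\leq\big(4\sqrt{C\varkappa+1}+5\vartheta\big)\RiskOpt_{\epsilon,\oK}.
\]
\end{corollary}

\paragraph{Discussion.} Item (i) is (\ref{old}) with $\varkappa$ in place of $\ln(N/\epsilon)/\ln(1/\epsilon)$. The factor in the risk is $4+5\vartheta$, against $2+3\vartheta$ in \cite{JN}. Item (ii) applies to unions of ellitopes. For fixed $\epsilon$, it replaces the factor of order $\sqrt{\ln N}$ in \cite[Theorem 5]{JN} with $\ln^{1/3}N$.

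If all $\mr_i$ are positive, the choice $\varrho_i=\mr_i$ turns (\ref{main}) into $\Risk^{\{i\}}_{2\epsilon,\oK+K}[\widehat x]\leq(5+4\lambda_*)\mr_i$. So the routine is adaptive in the sense of \cite{Lepski} whenever some $\oK$-observation estimate is.

The estimate of \cite{JN} is also compared there with the minimax risks over pairwise unions $X_i\cup X_j$. In that comparison the factor $\ln N$ is intrinsic. Indeed, let $X_i=\{e_i\}$ be the basic orths of $\bR^N$, with $A_i=I_N$ and the Euclidean norm. All pairwise minimax risks vanish for some $\oK/\sigma^2=O(\ell)$, while by Fano's inequality identifying $i$ takes a sample of size at least of order $\sigma^2\ln N$. To gain anything, one has to use the existence of a good estimate on the entire union, as Proposition \ref{prop:active} does.

\section{Near-optimality of the sample size}\label{sec:lower}
We work in the black-box model of convex optimization \cite{NY}. A {\sl $Q$-call procedure} is a randomized estimate which knows all the data of Problem I except for $X_1$. It learns about $X_1$ by requesting the Euclidean projections onto this set of at most $Q$ points. These points may depend on the observations and on the earlier replies, and no other limit is put on computation.

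\begin{theorem}\label{thm:lower}
Let $N\geq16$, $Q\geq1$ and $\oK\geq1$ be integers, let $1/N\leq\epsilon\leq1/8$, and let $m=\lceil32\ln(NQ)\rceil$. There is a family of instances of Problem I with $m$-dimensional observations such that the following holds.

{\rm(i)} In every instance $\RiskOpt_{\epsilon,\oK}=0$, and the preliminary estimates are known constants with $\mr_i=0$.

{\rm(ii)} Every $Q$-call procedure $\widehat x$ which uses
\begin{equation}\label{lowerM}
M\leq\frac{\ln N}{800\sqrt{m\ln(1/\epsilon)}}\,\oK
\end{equation}
observations has $\Risk_{2\epsilon,M}[\widehat x]\geq1/2$ on some instance of the family.
\end{theorem}

In these instances $X_2,\dots,X_N$ are points, and $X_1$ is the convex hull of a ball and a hidden point. Bodies of this kind are standard in oracle lower bounds for the diameter, cf.\ \cite{Brieden}.

\paragraph{Discussion.} On these instances a projection onto $M_1$ amounts to one projection onto $X_1$, so the routine of Section \ref{sec:agg} is a $Q$-call procedure with polynomial $Q$. Adding zero rows to the matrices $A_i$ extends the theorem to all larger $m$.

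For $Q$ polynomial in $N$, the necessary price is of order $\sqrt{\ln N/\ln(1/\epsilon)}$, which is the square root of the price in (\ref{old}). For fixed $\epsilon$ and $m\leq(\ln N)^{O(1)}$, Theorem \ref{thm:main} matches it up to a factor $O((\ln\ln N)^2)$. A constant price requires $\ln Q$ to be at least of order $\ln^2N$. We do not know whether the exponent $2/3$ can be lowered to $1/2$ when $\ln m$ is a positive power of $\ln N$.

\appendix
\section{Proofs}
\subsection{Proof of Proposition \ref{prop:cascade}}
We condition on the external random element, so that the queries become functions of the earlier answers. We use the inequalities
\[
0<f''\leq f'\leq\min[1,f],\qquad[s]_+\leq f(s)\leq e^s.
\]

\step{1} For the analysis, add a level $d+1$ with $y_{d+1}=\mu$. It follows the same rule as the other levels, but has no effect on the answers. Let $\xi_k=y_k-\mu$, and let $\pi^t$ be the distribution of $\pm g^t_j$, with $j\sim q^t$ and a uniform sign. For $0\leq k\leq d+1$ put
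\[
F_k=\eta a_k\sum_t\int f\big(g^T(y_k-u_k^t)-\theta\big)\,\pi^t(dg),\qquad\Phi_k=\bE F_k<\infty.
\]
Since $u_0=y_0$, we have $\Phi_0=Te^\theta f(-\theta)\leq T$. Since $f'\leq f$, the expected number of corrections at level $k\geq1$ is at most $\Phi_k$.

Let $\cT$ be the transcript, consisting of all answers, all drawn indices and signs, and all decisions whether to correct. Put $D_k=\bE\|\bE[\xi_k|\cT]\|_2^2$, so that $D_{d+1}=0$.

\step{2} We claim that
\begin{equation}\label{Dk}
D_k\leq\frac\gamma{10}\Phi_k\quad(1\leq k\leq d+1),\qquad
D_0\leq\gamma\min\Big[m,\ Te^b+\frac1{10}\sum_{k=1}^{d+1}\Phi_k\Big].
\end{equation}
Let $p(\cT|y)$ be the conditional density of the transcript given $y=(y_0,\dots,y_d)$. For fixed $\cT$, the queries and the vectors $v_k^t$ are fixed. Hence $p(\cT|\cdot)$ is a positive smooth function, bounded along with its gradient. As $\xi_k\sim\cN(0,\gamma I_m)$ for $k\leq d$, Gaussian integration by parts gives
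\[
\bE[\xi_k|\cT]=\gamma\,\bE\big[\nabla_{y_k}\ln p(\cT|y)\,\big|\,\cT\big].
\]
Therefore $D_k\leq\gamma^2J_k$, where $J_k=\bE\|\nabla_{y_k}\ln p(\cT|y)\|_2^2$.

Given $y$, the score is a sum of martingale differences, one for each entry of the transcript. So $J_k$ is the sum of their expected squared norms, and we bound these in turn.
\begin{itemize}
\item The drawn indices and signs contribute nothing.
\item The answers of one round contribute at most $\sum_j\eta q_je^b\|g_j\|_2^2\leq\eta e^b\Gamma$ to $J_0$, and nothing to $J_k$ for $k\geq1$.
\item A decision at level $k$ is a Bernoulli variable with parameter $\pi=\eta a_kf'(\cdot)\leq1/4$, which depends on $y$ only through $y_k-y_0$. Its contribution to $J_0$, and to $J_k$ if $k\leq d$, is
\[
\frac{(\eta a_kf''(\cdot))^2\|g\|_2^2}{\pi(1-\pi)}\leq2\Gamma\pi.
\]
\end{itemize}
Thus $J_k\leq2\Gamma\Phi_k$ for $1\leq k\leq d$, and $J_0\leq Te^b\Gamma+2\Gamma\sum_{k\geq1}\Phi_k$. Since $\gamma\Gamma=1/20$ and $D_0\leq\bE\|\xi_0\|_2^2=\gamma m$, we obtain (\ref{Dk}).

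\step{3} Fix $k\geq1$ and put $\Delta=\xi_k-\xi_{k-1}$. Then $(y_k-u_k)-(y_{k-1}-u_{k-1})=\Delta-v_k$. Apply the inequality $f(s)\leq f(s')+f'(s)(s-s')$, with $s$ and $s'$ the arguments of $f$ in $F_k$ and $F_{k-1}$. Recalling that $a_k=a_{k-1}/4$ and how the corrections are drawn, we get
\[
\Phi_k\leq\tfrac14\Phi_{k-1}+\bE\sum_{\text{corrections at level }k}g^T(\Delta-v_k^t).
\]
Let $v$ be the final value of $v_k$. By the updating rule, the sum on the right equals
\[
\frac1\gamma\Big(v^T\Delta-\tfrac12\|v\|_2^2\Big)+\frac\gamma2\sum_{\text{corrections at level }k}\|g\|_2^2.
\]
Since $v$ is a function of $\cT$,
\[
\bE\big[v^T\Delta-\tfrac12\|v\|_2^2\big]\leq\tfrac12\bE\big\|\bE[\Delta|\cT]\big\|_2^2\leq D_k+D_{k-1}.
\]
So $\Phi_k\leq\frac14\Phi_{k-1}+(D_k+D_{k-1})/\gamma+\frac1{40}\Phi_k$, and (\ref{Dk}) yields
\[
\tfrac78\Phi_k\leq\tfrac14\Phi_{k-1}+D_{k-1}/\gamma.
\]
For $k\geq2$ this implies $\Phi_k\leq\frac25\Phi_{k-1}$, whence $\sum_{k\geq1}\Phi_k\leq2\Phi_1$. For $k=1$ it then gives
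\[
\tfrac78\Phi_1\leq\tfrac14T+T\min[m,e^b]+\tfrac15\Phi_1.
\]
Consequently,
\[
\Phi_1\leq2T\min[m,e^b],\qquad\Phi_{d+1}\leq2^{-d}\Phi_1\leq\varepsilon/3.
\]

\step{4} By Markov's inequality, with probability at least $1-2\varepsilon/3$ level $d+1$ makes no corrections and $F_{d+1}\leq1$. On this event $u_{d+1}^t=u^t$ for all $t$. Hence the left-hand side of the first inequality in (\ref{cascade}) is at most
\[
2F_{d+1}/a_{d+1}\leq2(4/e^2)^{d+1}e^{-b}\leq e^{-b}.
\]
Finally, each correction moves $u$ by at most $\gamma\sqrt\Gamma\leq1/20$, so that
\[
\bE\max_t\|u^t-\mu\|_2\leq\sqrt{\gamma m}+\Phi_1/10\leq Tm.
\]
One more application of Markov's inequality completes the proof. \qed

\subsection{Proofs for Section \ref{sec:agg}}
\subsubsection{Proof of Proposition \ref{prop:active}}
Write $s_i=s_i(\lambda)$ and $b_0=16\ell$. Call a pair $(i,j)$ {\sl close} if $\|x_i-x_j\|\leq s_i+s_j$.

\step{1} We show that the close pairs have $q\otimes q$-mass at most $3/4$. Renumber the indices so that $s_1\leq s_2\leq\dots$, and let $C_i=\{j\geq i:(i,j)\text{ is close}\}$. For $j,j'\in C_i$,
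\[
\|x_j-x_{j'}\|\leq2s_i+s_j+s_{j'}\leq2(s_j+s_{j'}).
\]
Thus $C_i$ contains at most one member of any $\lambda$-far pair. By the origin of $q$, it follows that $q(C_i)\leq1/2$. Also $q(C_i)\leq t_i:=\sum_{j\geq i}q_j$. So the mass in question is
\[
\sum_iq_i\big(2q(C_i)-q_i\big)\leq\sum_iq_i\big(\min[1,2t_i]-q_i\big)\leq\sum_i\int_{t_i-q_i}^{t_i}\min[1,2t]\,dt=\frac34.
\]

\step{2} Since $\lambda>\lambda_*$, there is a $\oK$-observation estimate $\bar x$ with $\Risk^{\{i\}}_{\epsilon,\oK}[\bar x]\leq\lambda\varrho_i$ for all $i$. Let $P_\nu$ be the distribution of $160\oK$ independent $\cN(\nu/\tau,\sigma^2I_m)$ observations. Apply $\bar x$ to 160 disjoint groups of $\oK$ observations, and let $E_i$ be the event that more than 80 of the results are within $\|\cdot\|$-distance $s_i$ from $x_i$.

If $(i,j)$ is not close, then $E_i\cap E_j=\emptyset$. Next, $\mu_i=\tau A_ix$ for some $x\in B_i$. So, under $P_{\mu_i}$, each result is within distance $s_i$ from $x_i$ with probability at least $1-\epsilon$. By the Chernoff bound,
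\[
P_{\mu_i}(E_i^c)\leq[4\epsilon(1-\epsilon)]^{80}\leq\epsilon^{16}=e^{-b_0}.
\]
Here we used that $4^5\epsilon^4(1-\epsilon)^5$ increases on $[0,1/4]$ and is less than 1 at $1/4$.

Let $Z_i=dP_{\mu_i}/dP_{\bar\mu}$, and let $\bE$ refer to $P_{\bar\mu}$. Then $Z_i=\exp\{\delta_i^T\zeta-\frac12\|\delta_i\|_2^2\}$ with $\zeta\sim\cN(0,I_m)$. Hence, by the arithmetic-geometric mean inequality in the second case,
\[
\bE Z_iZ_j=e^{\delta_i^T\delta_j},\qquad
\bE Z_iZ_jZ_k\leq\tfrac13\big(e^{3\delta_i^T\delta_j}+e^{3\delta_j^T\delta_k}+e^{3\delta_i^T\delta_k}\big).
\]
Let $\cG$ be the set of inactive indices, and let $Z=\sum_{i\in\cG}q_iZ_i$. For a pair which is not close, $1\leq1_{E_i^c}+1_{E_j^c}$. Combining this with the Cauchy--Schwarz inequality, we get
\begin{align}
\sum_{\substack{i,j\in\cG\\ \text{not close}}}q_iq_je^{\delta_i^T\delta_j}
&\leq2\,\bE\Big[Z\sum_{i\in\cG}q_iZ_i1_{E_i^c}\Big]
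\leq2\,(\bE Z^3)^{1/2}\Big(\sum_{i\in\cG}q_iP_{\mu_i}(E_i^c)\Big)^{1/2}\nonumber\\
&\leq2e^{-b_0/2}\Big(\sum_{i,j\in\cG}q_iq_je^{3\delta_i^T\delta_j}\Big)^{1/2}.\label{second}
\end{align}

\step{3} Assume that $q(\cG)>19/20$. Every $i\in\cG$ is short and satisfies $q(S_{ib})<e^{-b}$ for {\sl all} $b=2^kb_0$, $k\geq0$, because $S_{ib}$ is empty for $b>8L$. Since $b_0\geq16\ln4$, for $i\in\cG$ we have
\[
\sum_{j\in\cG}q_je^{3\delta_i^T\delta_j}\leq e^{3b_0/8}+\sum_{b=2^kb_0}e^{6b/8-b}\leq2e^{3b_0/8}.
\]
On the other hand, by 1$^o$ the pairs in $\cG\times\cG$ which are not close and have $\delta_i^T\delta_j>-b_0/8$ carry mass at least
\[
\tfrac14-\tfrac1{10}-e^{-b_0}\geq\tfrac18.
\]
Now (\ref{second}) gives $\frac18e^{-b_0/8}\leq2\sqrt2\,e^{-5b_0/16}$, that is, $e^{3\ell}\leq16\sqrt2$. This is impossible, since $e^{3\ell}\geq64$. \qed

\subsubsection{Proof of Proposition \ref{prop:routine}}
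\step{1} Suppose the threshold is raised from $\lambda$ to $\lambda'$. The set of far pairs is the same for all thresholds in $[\lambda,\lambda')$. By Proposition \ref{prop:active}, none of these thresholds exceeds $\lambda_*$. Hence $\lambda'\leq\lambda_*$, which proves the first claim.

\step{2} Consider one round. Condition on the past and on the observations held by all the cascades. Then
\[
\widehat h_i=h_i^T\mu+e_i+n_i.
\]
Here $e_i=h_i^T(u_{(b)}-\mu)$ if $i$ is of order $b$, where $u_{(b)}$ is the current vector $u$ of the corresponding cascade, and $e_i=0$ otherwise. The variables $n_i$ are jointly Gaussian and centered, with variances at most $1/(2000\eta)$. Indeed, for long $i$ this follows from $\|h_i\|_2^2<1/L$. For $i$ of order $b$, by (\ref{cij}) the variance is
\[
\sum_{j:q_j>0}\frac{c_{ij}^2}{\beta_b^2\eta q_je^b}\leq\frac{64}{\eta b^2\beta_b^2}\leq\frac1{2000\eta}.
\]
With bars denoting $q$-averages, we have $z_i=\Delta_i+G_i$, where
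\[
\Delta_i=\eta(h_i-\bar h)^T(\mu_i-\mu)-\eta(e_i-\bar e),\qquad G_i=-\eta(n_i-\bar n).
\]
The variable $G_i$ is conditionally centered Gaussian with variance at most $\eta/500$. We put $G_i=0$ for discarded indices.

Each of the following events has probability at least $1-\epsilon/4$.
\begin{itemize}
\item[(a)] $\|y-\mu\|_2\leq R$. This is Gaussian concentration.
\item[(b)] Inequalities (\ref{cascade}) hold for all the cascades. For a given cascade, Proposition \ref{prop:cascade} applies with all other observations and random variables of the routine as the external element; after an early stop we complete the sequence with zero queries. It remains to note that $\sum_{b\in\cB}\epsilon/b\leq\epsilon/4$.
\item[(c)] $|G_i^t|\leq1/8$ for all $i$ and $t$. The probability of the complement is at most $2NT\eta^{-1}e^{-3/\eta}\leq2NT\eta^2\leq\epsilon/4$.
\item[(d)] $\sum_t\big[G_{i_*}^t+4(G_{i_*}^t)^2\big]\leq T/100+\ln(4/\epsilon)$. Indeed, for $G\sim\cN(0,v)$ with $v\leq10^{-3}$,
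\[
\bE e^{G+4G^2}=(1-8v)^{-1/2}\exp\Big\{\frac v{2(1-8v)}\Big\}\leq e^{5v}.
\]
So the exponential of the sum has expectation at most $e^{T/100}$, and Markov's inequality applies.
\end{itemize}
From now on we assume that (a)--(d) take place. By (a), the index $i_*$ is retained, and initially $\|\mu_i-\mu\|_2\leq2R$ for all retained $i$.

\step{3} In each round $\mu_i$ moves by at most $2\sqrt L\,\eta^{3/4}$. Hence $\|\mu_i-\mu\|_2\leq2R+2\sqrt L\,T\eta^{-1/4}$ at all times. By (b), $|e_i|\leq\sqrt L\,\Xi$. It follows that $|\Delta_i|\leq10\,\Xi^2\eta^{3/4}$. Since $\eta=\Xi^{-14}$ and $\Xi\geq T\geq400$, we conclude, using (c), that
\begin{equation}\label{small}
|z_i^t|\leq\tfrac14\quad\text{for all }i,t,\qquad4\sum_t(\Delta_{i_*}^t)^2\leq400\,\Xi^5\eta^{1/2}\leq1.
\end{equation}

\step{4} {\sl No two admissible indices form a far pair.} This is clear if the routine stopped in step 1, so assume it did not. In every round, whatever the values of $\widehat h_i$,
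\[
\sum_iq_iz_i=\eta\sum_iq_ih_i^T\delta_i\geq\eta/20.
\]
We have $e^{-s-s^2}\leq1-s$ for $s\leq1/2$, and $(z_i+z_j)^2\leq2z_i^2+2z_j^2$. So, by (\ref{small}), the update multiplies $w_iw_j$ by at most $1-z_i-z_j$. Therefore it multiplies $W$ by at most
\[
1-2\sum_iq_iz_i\leq e^{-\eta/10}.
\]
Raising $\lambda$ can only decrease $W$. Thus in the end $W\leq N^2e^{-T/10}$, whereas a far pair of admissible indices would give $W>N^2e^{-T/10}$.

\step{5} {\sl The index $i_*$ is admissible.} Again we may assume that all rounds were executed. Since $\mu\in M_{i_*}$ and projection is nonexpansive, the point $\mu_{i_*}$ satisfies
\[
2\eta^{3/4}(h^t_{i_*}-\bar h^t)^T(\mu^t_{i_*}-\mu)\leq\|\mu^t_{i_*}-\mu\|_2^2-\|\mu^{t+1}_{i_*}-\mu\|_2^2+4L\eta^{3/2}.
\]
Summing over $t$, we get
\begin{equation}\label{regret}
\eta\sum_t(h^t_{i_*}-\bar h^t)^T(\mu^t_{i_*}-\mu)\leq2R^2\eta^{1/4}+2LT\eta^{3/4}\leq1.
\end{equation}
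Next, let $V_b=\sum_jq_j\big[|g_j^T(u_{(b)}-\mu)|-\theta_b\big]_+$, where $g_j$ are the vectors submitted to the cascade with parameter $b$. If $i$ is of order $b$, then by (\ref{cij})
\[
|e_i|\leq\frac1{\beta_b}\sum_j|c_{ij}|\,\big|g_j^T(u_{(b)}-\mu)\big|\leq\frac8{b\beta_b}\big(\theta_b+e^bV_b\big)=\frac1{250}\Big(1+\frac{e^bV_b}{\theta_b}\Big).
\]
By (b), $\eta\sum_te^bV_b^t\leq1$. As $\sum_b1/\theta_b\leq1$, this yields
\begin{equation}\label{bias}
\eta\sum_t\max_i|e_i^t|\leq\frac{T+1}{250}\leq\frac T{200}.
\end{equation}
Now use $z+2z^2\leq\Delta+4\Delta^2+G+4G^2$ along with (d) and (\ref{small})--(\ref{bias}). The final weight satisfies
\[
-\ln w_{i_*}\leq1+\frac T{100}+1+\frac T{100}+\ln\frac4\epsilon<\frac T{20}-\ln N,
\]
where the last inequality holds because $T\geq200\ln(N/\epsilon)$. So $i_*$ is admissible.

\step{6} By 4$^o$ and 5$^o$, the pair $(\widehat\imath,i_*)$ is not $\lambda$-far, and $s_{\widehat\imath}(\lambda)\leq s_{i_*}(\lambda)$. Hence
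\[
\|\widehat x-x_*\|\leq\|x_{\widehat\imath}-x_{i_*}\|+\mr_{i_*}\leq4s_{i_*}(\lambda)+\mr_{i_*}=5\mr_{i_*}+4\lambda\varrho_{i_*}.\tag*{$\square$}
\]

\subsubsection{Proof of Theorem \ref{thm:main}}
We have $x_*\in B_{i_*}$ with probability at least $1-\epsilon$. So, by Proposition \ref{prop:routine}, the bound (\ref{main}) follows once we show that $P\leq O(1)\varkappa$. Put $H=\ln N$ and $\Lambda=\ln\ln(8N)\geq1$, and note that $\varkappa\geq1/2$. All $O(1)$'s below are absolute constants.

\step{1} By the choice of $L$,
\[
T/L\leq O(1)(\ell+H)/L\leq O(1)(1+\varkappa).
\]
This takes care of the first two terms in (\ref{P}). If $L=\ell$, then $\cB=\emptyset$, and there is no third term.

\step{2} Now let $L=H/\varkappa>\ell$. Then $\varkappa$ is the second or the third quantity in (\ref{kappa}), and $\ell<L\leq2H$. Hence $\ln T$, the cardinality of $\cB$, and $\ln b$ for $b\in\cB$ are all at most $O(1)\Lambda$. Since $b\geq\ell$,
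\[
d_b+1\leq O(1)\big(\min[b,\ln(m/\epsilon)]+\Lambda\big),\qquad\beta_b\leq O(1)(1+\Lambda/b).
\]
The elements of $\cB$ form a geometric progression in $[1,8L]$. Therefore
\[
L\sum_{b\in\cB}(d_b+1)\beta_b^2\leq O(1)L\Big(\sum_{b\in\cB}\min[b,\ln(m/\epsilon)]+\Lambda^3\Big)\leq O(1)L\min\big[L+\Lambda^3,\ \Lambda^3\ln(m/\epsilon)\big].
\]
If $\varkappa=H^{2/3}$, then $L=H^{1/3}$ and $\Lambda^3\leq O(1)L$, so the right-hand side is at most $O(1)L^2=O(1)\varkappa$. If $\varkappa^2=H\Lambda^3\ln(m/\epsilon)$, then $L\Lambda^3\ln(m/\epsilon)=\varkappa$. In both cases $P\leq O(1)\varkappa$.

\step{3} Since $b\leq8L\leq16\ln(N/\epsilon)$ and $2^{d_b}\leq12Tmb/\epsilon$, the number $\Xi$ is polynomial in $N$, $m$ and $1/\epsilon$. So is the number $T\Xi^{14}$ of rounds. A round takes at most $N$ projections and polynomially many operations, and the threshold is raised at most $N^2$ times in total. \qed

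\subsubsection{Proof of Corollary \ref{cor}}
Item (i) is (\ref{main}) with $\varrho_i\equiv1$.

To prove (ii), let $k=\lceil C\varkappa\rceil$. By Section \ref{sec:split}, $\oK$ observations with noise level $\sigma$ can be converted into $k\oK$ independent observations with noise level $\sqrt k\sigma$. Passing to this noise level increases $\RiskOpt_{\epsilon,\oK}$ by a factor at most $\sqrt k$. Indeed, observations of $x\in X_i$ with noise level $\sqrt k\sigma$, divided by $\sqrt k$, are observations of $x/\sqrt k\in X_i$ with noise level $\sigma$.

The proof of Theorem \ref{thm:main} uses the pilot sample only through the bound $\Prob\{x_*\in B_{i_*}\}\geq1-\epsilon$. So we may keep the original preliminary estimates and apply the theorem at noise level $\sqrt k\sigma$, which gives (ii). \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We use two known inequalities. First, if $\nu$ is uniformly distributed on the unit sphere of $\bR^m$ and $e$ is a unit vector, then \cite[Lemma 2.2]{Ball}
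\begin{equation}\label{cap}
\Prob\{e^T\nu\geq1/2\}\leq e^{-m/8}.
\end{equation}
Second, let $S$ be a noncentral $\chi^2$ variable with $D$ degrees of freedom and noncentrality parameter $\alpha$. Then each of the events
\begin{equation}\label{chi}
\pm(S-D-\alpha)\geq2\sqrt{(D+2\alpha)\ell}+2\ell
\end{equation}
has probability at most $e^{-\ell}$ \cite[Lemma 8.1]{Birge01}.

\step{1} {\sl The instances.} Note that $\ell\leq\ln N\leq m$. Let $\sigma=1$, $\rho^2=400\sqrt{m\ell}$ and $r^2=\rho^2/\oK$. Let $U$ be the Euclidean ball of radius $r/2$ in $\bR^m$ centered at the origin. For $x=(u,t)\in\bR^m\times\bR$ put $A_ix=u$ and $\|x\|=|t|$. Given points $\nu_1,\dots,\nu_N$ on the sphere of radius $r$, put
\[
X_1=\mathrm{Conv}(U\cup\{\nu_1\})\times\{0\},\qquad X_j=\{(\nu_j,1)\},\quad j\geq2.
\]
The constants $\widetilde x_1=(0,0)$ and $\widetilde x_j=(\nu_j,1)$ have zero risks in their models. Our family consists of the {\sl good} instances, those with $|\nu_1^T\nu_j|\leq r^2/2$ for all $j\geq2$.

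\step{2} {\sl Proof of} (i). Consider a good instance. Let $\Pi$ be the orthoprojector onto the orthogonal complement of $\nu_1$, and let $\bar\omega$ be the average of $\oK$ observations. The statistic $S=\oK\|\Pi\bar\omega\|_2^2$ is noncentral $\chi^2$ with $m-1$ degrees of freedom. Its noncentrality parameter is at most $\rho^2/4$ under model 1, and lies in $[3\rho^2/4,\rho^2]$ under the other models.

Since $\ell\leq\sqrt{m\ell}=\rho^2/400$, the right-hand side of (\ref{chi}) is at most
\[
2\sqrt{m\ell}+2\sqrt{2\rho^2\ell}+2\ell<\rho^2/4.
\]
So comparing $S$ with $m-1+\rho^2/2$ recovers $t$ exactly with probability at least $1-\epsilon$. Thus $\RiskOpt_{\epsilon,\oK}=0$.

\step{3} {\sl Proof of} (ii). Draw $\nu_1,\dots,\nu_N$ independently and uniformly from the sphere of radius $r$. By (\ref{cap}), the instance fails to be good with probability at most $2Ne^{-m/8}$. Consider two scenarios. In the first the signal is $(\nu_1,0)$, and in the second it is $(\nu_J,1)$ with $J$ uniform on $\{2,\dots,N\}$. We turn the procedure into a test which accepts the second scenario when the last coordinate of $\widehat x$ is at least $1/2$. If the test errs, then $\|\widehat x-x_*\|\geq1/2$.

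Let $Z_\nu$ be the likelihood ratio of $M$ observations with mean $\nu$ with respect to $M$ observations with mean 0. Let $\bE_0$ be the expectation under which the observations have mean 0 and are independent of $\nu_1,\dots,\nu_N$. By (\ref{lowerM}),
\[
\bE_0Z_{\nu_j}^2=e^{Mr^2}\leq\sqrt N.
\]

Define the {\sl blind run} of the procedure as the run in which the requests, at most $Q$ of them, are answered by projections onto $U\times\{0\}$. This run is a function of $\nu_2,\dots,\nu_N$, the observations, and the internal randomness. Given $\nu_2,\dots,\nu_N$, the likelihood ratios of the observations in the two scenarios are $\bar Z=\bE_\nu Z_\nu$ and $(N-1)^{-1}\sum_{j\geq2}Z_{\nu_j}$, where $\nu$ is uniform on the sphere. So the two error probabilities of the blind run sum up to at least
\[
1-\frac12\bE_0\Big|\frac1{N-1}\sum_{j\geq2}Z_{\nu_j}-\bar Z\Big|\geq1-\frac12\Big(\frac{\sqrt N}{N-1}\Big)^{1/2}\geq0.74.
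\]

The projections of a point $(p,t)$ onto $X_1$ and onto $U\times\{0\}$ coincide unless $p^T\nu_1>\frac r2\|p\|_2$. Let $E$ be the event that the blind run submits a point satisfying this inequality. Outside $E$, the actual run coincides with the blind one.

Under $\bE_0$, and also in the second scenario, $\nu_1$ is independent of the blind run. By (\ref{cap}), $E$ then has probability at most $Qe^{-m/8}$. In the first scenario its probability is
\[
\bE_0[Z_{\nu_1}1_E]\leq\big(\sqrt N\,Qe^{-m/8}\big)^{1/2}.
\]
Now $e^{-m/8}\leq(NQ)^{-4}$ and $N\geq16$. So the probabilities, in the two scenarios, that the instance is good and the actual run errs sum up to at least
\[
0.74-N^{-7/4}-N^{-4}-4N^{-3}>2/3.
\]
Hence, for some good instance and some signal, $\Prob\{\|\widehat x-x_*\|\geq1/2\}>1/3>2\epsilon$. \qed

\end{document}
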